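\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{teo}[equation]{Theorem}
\newtheorem{defin}[equation]{Definition}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathscr{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Cas}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\liek}{\mathfrak{k}}
\newcommand{\liel}{\mathfrak{l}}
\newcommand{\liem}{\mathfrak{m}}
\newcommand{\lier}{\mathfrak{r}}
\newcommand{\lies}{\mathfrak{s}}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Aut}{\operatorname{Aut}}
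\newcommand{\vol}{\operatorname{vol}}
\newcommand{\chern}{\operatorname{c}}

\begin{document}

\title{K\"ahler-Einstein metrics, flag manifolds and the maximum of $\la_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Biliotti and Ghigi proved that $\la_1\le 2$ for every K\"ahler metric in the class $2\pi\chern_1$ of a Hermitian symmetric space of compact type, and asked whether this holds on all flag manifolds. We determine the exact range of the inequality: it holds on a K\"ahler-Einstein Fano manifold if and only if the manifold has a Hermitian symmetric factor. Among irreducible K\"ahler-Einstein metrics with $\la_1=2$ we also classify the local maxima. Apart from the symmetric metrics, they are the metrics of the adjoint varieties, which are local maxima in the $C^\infty$ topology but not in the $C^0$ topology. On symmetric spaces we strengthen the inequality by a remainder term.
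\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a compact K\"ahler manifold of complex dimension $n$. For a K\"ahler class $a$ let $\KK(a)$ be the set of metrics representing it and put
\[
I(a):=\sup_{g\in\KK(a)}\la_1(g),
\]
where $\la_1(g)$ is the first positive eigenvalue of $-\Delta_g$. Bourguignon, Li and Yau \cite{BLY} showed that $I(a)$ is finite if $M$ is projective. Kokarev \cite{Ko} and Yuan \cite{Yu} extended this to higher eigenvalues and to all K\"ahler manifolds.

Suppose that $M$ is Fano and has a metric $g_{KE}$ with $\operatorname{Ric}(g_{KE})=g_{KE}$, and set $\KK:=\KK(2\pi\chern_1(M))$. Then $\la_1(g_{KE})\ge2$, with equality exactly when $M$ has nonzero holomorphic vector fields. The opposite inequality
\begin{equation}\label{bound}
\la_1(g)\le 2\qquad\text{for all } g\in\KK
\end{equation}
is due to Hersch \cite{He} for $\PP^1$, to Bourguignon, Li and Yau for $\PP^n$, and to Arezzo, Ghigi and Loi \cite{AGL} for Grassmannians. Biliotti and Ghigi proved it for the classical Hermitian symmetric spaces \cite{BG0} and then, through their study of Satake compactifications, for all of them \cite[Thm.~3]{BG}. They asked whether \eqref{bound} holds on every flag manifold.

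The convexity theorems of \cite{BG} have since been generalized \cite{BG2,Bi}, but to our knowledge this question has remained open. The closest result is that of Apostolov, Jakobson and Kokarev \cite{AJK}. They found a criterion for $g_{KE}$ to be critical for $\la_1$ on $\KK$, and showed that it is satisfied by every flag manifold and fails for certain toric manifolds and projective bundles. So first variations cannot decide the question. Panelli and Podest\`a \cite{PP} studied $\la_1$ on invariant K\"ahler metrics of fixed volume, a family which meets $\KK$ only in $g_{KE}$. For $\mathrm{SU}(3)/T^2$ they found that $g_{KE}$ is the maximum in that family.

We call a complex manifold \emph{symmetric} if it is biholomorphic to a Hermitian symmetric space of compact type and positive dimension. Our main result is the following.

\begin{teo}\label{teoA}
Let $M$ be a Fano manifold with a K\"ahler-Einstein metric. If $M$ is biholomorphic to $S\times N$, with $S$ symmetric and $N$ possibly a point, then $I(2\pi\chern_1(M))=2$. In every other case $I(2\pi\chern_1(M))>2$.
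\end{teo}

In particular \eqref{bound} fails on every nonsymmetric flag manifold of a simple group, starting with $\mathrm{SU}(3)/T^2$. It can fail in two different ways. Recall that the \emph{adjoint variety} of a complex simple group $G$ is its closed orbit in $\PP(\lieg)$. Topologies on $\KK$ refer to the metric tensors.

\begin{teo}\label{teoB}
Assume that $(M,g_{KE})$ is de Rham irreducible and $\la_1(g_{KE})=2$.
\begin{enumerate}
\item[(a)] If $M$ is symmetric, then $\la_1\le2$ on $\KK$, with equality only on the $\Aut(M)$-orbit of $g_{KE}$.
\item[(b)] If $M$ is a nonsymmetric adjoint variety, the same holds on a $C^\infty$-neighbourhood of $g_{KE}$ in $\KK$. However, every $C^0$-neighbourhood contains metrics with $\la_1>2$.
\item[(c)] In all other cases every $C^\infty$-neighbourhood of $g_{KE}$ in $\KK$ contains metrics with $\la_1>2$.
\end{enumerate}
\end{teo}

Part (a) follows from a quantitative form of the Biliotti-Ghigi inequality. (For stability estimates on $S^2$ see \cite{KNPS}.)

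\begin{teo}\label{teoC}
Let $M$ be symmetric and let $g\in\KK$ have K\"ahler form $\om_g$. There is $a\in\Aut(M)$ such that, writing $\om_g=a^*\om_{KE}+\ddb\phi$ and $u=e^{-\phi/n}$,
\[
\la_1(g)\le 2-\frac{\int_M|\nabla u|_g^2\,\vol_g}{\int_M u^2\,\vol_g}.
\]
\end{teo}

We do not compute $I(2\pi\chern_1(M))$ when it exceeds $2$, and we do not consider classes which are not proportional to $\chern_1(M)$.

The paper is organized as follows. In \S\ref{sec-flag} we compute the complex Hessian of the moment map of a flag manifold and single out a pair of roots which exists whenever $M$ is not symmetric. In \S\ref{sec-osc} we perturb $g_{KE}$ by a potential oscillating rapidly in a real plane determined by this pair. The change of $\la_1$ is governed by a quadratic and a cubic term in the amplitude. The quadratic term is positive except on adjoint varieties, where it vanishes and the cubic term is positive. In \S\ref{sec-upper} we prove the upper bounds, using Hersch's method with weighted test functions. In \S\ref{sec-KE} we reduce general K\"ahler-Einstein manifolds to flag manifolds by combining \cite{AJK} with Kirwan's convexity theorem.

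The correctors of \S\ref{sec-osc} are of the kind used in homogenization \cite{BLP}, and the use of three resonant waves to detect a cubic term recalls \v{S}ver\'ak's example \cite{Sv}. In conformal geometry, critical metrics which are not local maxima of $\la_1$ were found by Karpukhin and by Narita through second variations, see \cite{Na}.

\section{Flag manifolds and the first eigenspace}\label{sec-flag}

\subsection{The quadratic form}
Write $\om=\om_{KE}$, $\om_\phi=\om+\ddb\phi$ and $\om^{[k]}=\om^k/k!$, with $\om^{[k]}=0$ for $k<0$. Functions are integrated against $\om^{[n]}$ unless otherwise stated. Set $\Box u=-\tr_\om\ddb u=-\frac12\Delta u$ and $\Lambda_1=\ker(\Box-1)\subset C^\infty(M,\R)$. By the theorems of Lichnerowicz and Matsushima, $\Box$ has no eigenvalue in $(0,1)$, and $f\mapsto J\nabla f$ is an isomorphism of $\Lambda_1$ onto the algebra of Killing fields (see \cite[Prop.~3.1]{AJK}). Define $\LL_\phi$ and the symmetric bilinear form $q_\phi$ by
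\[
(\LL_\phi u)\,\om^{[n]}=-\ddb u\wedge\om_\phi^{[n-1]}-u\,\om_\phi^{[n]},\qquad q_\phi(u,v)=\int v\,\LL_\phi u .
\]
If $\om_\phi>0$, with metric $g_\phi$, then
\[
q_\phi(u):=q_\phi(u,u)=\int\bigl(\tfrac12|\nabla u|^2_{g_\phi}-u^2\bigr)\om_\phi^{[n]}.
\]
So $\la_1(g_\phi)>2$ if $q_\phi$ is positive definite on a hyperplane of the Sobolev space $H^1$. Likewise $\la_1(g_\phi)<2$ if $q_\phi(u)<0$ for some $u$ with $\int u\,\om_\phi^n=0$. For functions with values in a Euclidean space we sum $q_\phi$ over the components. For $f\in\Lambda_1$, expanding and integrating by parts gives
\begin{equation}\label{expand}
\begin{gathered}
q_\phi(f)=-\sum_{k\ge1}\frac1{k!}\int\phi\,(\ddb\phi)^{k-1}\wedge\Theta_k(f),\\
\Theta_k(f):=(\ddb f)^2\wedge\om^{[n-1-k]}+\ddb(f^2)\wedge\om^{[n-k]}.
\end{gathered}
\end{equation}

\subsection{The Hessian of the moment map}
Let $M=G/P=K/L$, where $G$ is complex simple, $K$ is a compact form, and $P$ contains the positive Borel subgroup. We refer to \cite[Ch.~8]{Be} for background. Normalize the invariant form $(\ ,\ )$ of $\lieg$ so that the highest root $\theta$ has $(\theta,\theta)=2$. Let $X\mapsto-X^*$ be the conjugation fixing $\liek$, and set $\langle X,Y\rangle=(X,Y^*)$. Choose unit root vectors with $E_\beta^*=E_{-\beta}$. Then $[E_\beta,E_{-\beta}]=H_\beta$ is dual to $\beta$. Since $\ad E_{-\beta}$ is the adjoint of $\ad E_\beta$,
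\begin{equation}\label{sl2}
|[E_{-\beta},E_\eta]|^2-|[E_\beta,E_\eta]|^2=(\beta,\eta).
\end{equation}

A simple root is \emph{marked} if it is not a root of $L$. The \emph{degree} of a root is the sum of its coefficients at the marked roots. Let $R$ be the set of roots of positive degree and put
\[
\delta=\sum_{\beta\in R}\beta,\qquad g_\beta=(\beta,\delta).
\]
Then $g_\beta>0$ on $R$, and $\delta$ is orthogonal to the roots of degree $0$. We regard functions on $M$ as functions on $K$, and elements of $\lieg$ as left invariant complex vector fields. The fields $e_\beta=E_{-\beta}/\sqrt{g_\beta}$, $\beta\in R$, project to unitary frames of $T^{1,0}M$ for the invariant K\"ahler-Einstein metric, and $\bar e_\beta=-E_\beta/\sqrt{g_\beta}$. Subscripts denote components in these frames. Evaluating $\partial\bar\partial u=-d\partial u$ on $K$ we get
\begin{equation}\label{hess}
\sqrt{g_\beta g_\eta}\;u_{\beta\bar\eta}=-E_\eta E_{-\beta}u\qquad\text{if }\beta-\eta\notin R,
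\end{equation}
because $\partial u$ then vanishes on $[E_{-\beta},E_\eta]$.

Up to a linear identification the moment map is
\[
F:M\to i\liek,\qquad F(kL)=\Ad(k)H_\delta .
\]
Its components $f_j$ in an orthonormal basis lie in $\Lambda_1$, and $\sum f_j^2=|\delta|^2$. At $x_0=eL$, equivariance under the maximal torus shows that $F_{\beta\bar\eta}$ has weight $\eta-\beta$. By \eqref{hess}, at $x_0$,
\begin{equation}\label{hessF}
F_{\beta\bar\beta}=-H_\beta\quad(\beta\in R),\qquad
F_{\beta\bar\eta}=-\sqrt{g_\beta/g_\eta}\,[E_\eta,E_{-\beta}]\quad(\deg\beta=1).
\end{equation}
The form $\Sigma:=\frac12\sum_j(\ddb f_j)^2$ is invariant and exact, and
\begin{equation}\label{sumTheta}
\sum_j\Theta_k(f_j)=2\,\Sigma\wedge\om^{[n-1-k]}.
\end{equation}
Put $s_{\beta\eta}=(\beta,\eta)-|F_{\beta\bar\eta}|^2$, so that $s_{\beta\beta}=0$. For $A\subset R$ let $s(A)$ be the sum of the $s_{\beta\eta}$ over unordered pairs in $A$. If $e^\beta$ is the dual coframe, then
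\begin{equation}\label{minors}
\Sigma\wedge\om^{[n-2-|A|]}\wedge\prod_{\beta\in A}ie^\beta\wedge\bar e^\beta=s(R\setminus A)\,\om^{[n]}.
\end{equation}
Set $p_\beta:=s(R\setminus\{\beta\})$.

\begin{lemma}\label{lemma-p}
(a) $\Sigma\wedge\om^{[n-2]}=0$, $s(R)=0$ and $\sum_\beta p_\beta=0$.

(b) $\ddb\phi\wedge\Sigma\wedge\om^{[n-3]}=\sum_\beta p_\beta\,\phi_{\beta\bar\beta}\;\om^{[n]}$, and likewise for any $(1,1)$-form in place of $\ddb\phi$.

(c) If $\deg\beta=1$, then
\[
p_\beta=\sum_{\zeta\in R}\frac{g_\beta}{g_\beta+g_\zeta}\,|[E_\beta,E_\zeta]|^2 .
\]
\end{lemma}

\begin{proof}
An invariant exact form of top degree vanishes, so $s(R)=0$. Hence $p_\beta=-\sum_\eta s_{\beta\eta}$, and (a) follows. In (b) the off-diagonal terms vanish by torus invariance, and the diagonal ones are given by \eqref{minors}. For (c), \eqref{sl2} and \eqref{hessF} give
\[
p_\beta=\sum_{\eta\in R}\Bigl(\frac{g_\beta}{g_\eta}-1\Bigr)|[E_{-\beta},E_\eta]|^2+\sum_{\zeta\in R}|[E_\beta,E_\zeta]|^2 .
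\]
If $\eta-\beta$ is zero or a root of degree $0$, then $g_\eta=g_\beta$. So only the roots $\eta=\beta+\zeta$ with $\zeta\in R$ contribute to the first sum. For these, $|[E_{-\beta},E_\eta]|=|[E_\beta,E_\zeta]|$.
\end{proof}

\subsection{Obtuse pairs}
\begin{defin}
Two roots $\beta,\ga$ of degree $1$ form an \emph{obtuse pair} if $(\beta,\ga)<0$ and $\beta-\ga$ is not a root.
\end{defin}

\begin{lemma}\label{exist}
If $M$ is not symmetric, there is an obtuse pair.
\end{lemma}

\begin{proof}
If two or more nodes are marked, take a path in the Dynkin diagram whose marked nodes are exactly its two ends. Let $\beta$ be one end and $\ga$ the sum of the other nodes of the path.

Suppose that only $\alpha_k$ is marked, in Bourbaki's numbering. Since $M$ is not symmetric there is a root of degree $2$, and it is a sum of two roots of degree $1$. In the simply laced case these form an obtuse pair.

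In types $B_l$ and $C_l$ with $1<k<l$ take $\epsilon_1-\epsilon_l$ and $\epsilon_2+\epsilon_l$. In type $G_2$ with $k=2$ take $\alpha_2$ and $3\alpha_1+\alpha_2$. In type $F_4$ take $\beta=\alpha_k$ and let $\ga$ have coefficients $1342$, $1120$, $0111$, $1231$ for $k=1,2,3,4$ respectively.

The remaining manifolds are the odd quadrics, $\mathrm{SO}(2l+2)/\mathrm U(l+1)$, $\PP^{2l-1}$ and the Lagrangian Grassmannians (see \cite[\S3.3]{Ak}). All of them are symmetric.
\end{proof}

For an obtuse pair $F_{\beta\bar\ga}=0$, so $s_{\beta\ga}=(\beta,\ga)$. Define
\begin{equation}\label{a23}
\begin{gathered}
\sigma:=s(R\setminus\{\beta,\ga\})=p_\beta+p_\ga+(\beta,\ga),\\
a_2:=\tfrac12(p_\beta+p_\ga)-\tfrac14|\beta+\ga|^2,\qquad
a_3:=\tfrac3{32}|\beta+\ga|^2-\tfrac18\sigma .
\end{gathered}
\end{equation}

\begin{lemma}\label{sign}
We have $a_2\ge0$. If $a_2=0$, then $a_3>0$ and $M$ is the adjoint variety of $G$.
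\end{lemma}

\begin{proof}
By \eqref{sl2}, $|[E_\beta,E_\ga]|^2=-(\beta,\ga)$. So in Lemma \ref{lemma-p}(c) the term $\zeta=\ga$ of $p_\beta$ and the term $\zeta=\beta$ of $p_\ga$ add up to $-(\beta,\ga)$. Thus $\sigma$ is the sum of all the other terms, and $\sigma\ge0$. We may assume $|\beta|\ge|\ga|$. Then $2(\beta,\ga)=-|\beta|^2$, and
\[
a_2=\tfrac12\sigma+\tfrac14\bigl(|\beta|^2-|\ga|^2\bigr)\ge0 .
\]
If $a_2=0$, then $\sigma=0$ and $a_3>0$. Moreover $[E_\beta,E_\zeta]=0$ for $\zeta\in R\setminus\{\ga\}$, and $[E_\ga,E_\zeta]=0$ for $\zeta\in R\setminus\{\beta\}$. Therefore, for every root $\eta$ of degree $\ge0$,
\[
[E_\eta,[E_\beta,E_\ga]]=[[E_\eta,E_\beta],E_\ga]+[E_\beta,[E_\eta,E_\ga]]=0 .
\]
Hence $\beta+\ga=\theta$, and $\theta$ is orthogonal to the unmarked simple roots. Write $\theta=\sum m_i\alpha_i$. Summing over the marked roots,
\[
\sum m_i(\alpha_i,\theta)=2=\deg\theta=\sum m_i .
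\]
Since $(\alpha_i,\theta)\le1$, no marked root is orthogonal to $\theta$. So $P$ is the stabilizer of $[E_\theta]$.
\end{proof}

\section{Oscillating potentials}\label{sec-osc}

In this section $M=K/L$ is a nonsymmetric flag manifold, and $\liek$ is simple and equal to the full algebra of Killing fields. Thus the $f_j$ form a basis of $\Lambda_1$, which we declare orthonormal. We fix an obtuse pair $\beta,\ga$.

\subsection{The local construction}
Choose holomorphic coordinates $z$ centred at $x_0$ whose coordinate frame at $x_0$ is $\{e_\eta\}$, with $\partial/\partial z_1=e_\beta$ and $\partial/\partial z_2=e_\ga$. Put
\[
y=y_1+iy_2:=z_1+\bar z_2,\qquad \psi(y):=\cos y_1+\cos y_2+\cos(y_1+y_2).
\]
The complex Hessian of $\psi$ in the variables $z_1,z_2$ is
\[
h=\begin{pmatrix}\psi_{y\bar y}&\psi_{yy}\\ \psi_{\bar y\bar y}&\psi_{y\bar y}\end{pmatrix}.
\]
Its two diagonal entries are equal. We also write $h$ for the associated $(1,1)$-form, which satisfies $h\wedge h\wedge h=0$. If $c_1,c_2,c_3$ are the three cosines, then
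\[
\tr h=-\tfrac12(c_1+c_2+2c_3),\qquad \det h=\tfrac14(c_1c_2+c_1c_3+c_2c_3).
\]
Denote by brackets the mean over a period. Since $[c_1c_2c_3]=\frac14$,
\begin{equation}\label{means}
[\psi]=0,\qquad[\psi\tr h]=-1,\qquad[\psi\det h]=\tfrac3{16}.
\end{equation}
Fix a nonzero smooth function $0\le\chi\le1$ supported in the unit ball of $\C^n$. For small $r,\eps>0$, for $|t|\le1$ and for $f\in\Lambda_1$ set
\begin{gather*}
\chi_r(z)=\chi(z/r),\qquad\varphi=\eps^2\chi_r\,\psi(y/\eps),\\
b(f)=\tfrac12(f_{\beta\bar\beta}+f_{\ga\bar\ga})(x_0),\qquad\tilde f=f+t\,b(f)\varphi .
\end{gather*}
For fixed $r$ we have $\ddb\varphi=\chi_r h(y/\eps)+O(\eps)$. Below, $o(1)$ denotes a quantity bounded by $Cr+C_r\eps$, uniformly in $t$.

\begin{lemma}\label{local}
There are quadratic forms $Q_t=Q'+tQ''$ on $\Lambda_1$, independent of $r$ and $\eps$, such that for $|f|=1$ and $v\in H^1$
\begin{gather}
|q_{t\varphi}(\tilde f,v)|\le o(1)\,|t|\,\eps r^n\|v\|_{H^1},\label{cross}\\
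q_{t\varphi}(\tilde f)=-t\int\varphi\,\Theta_1(f)+t^2\eps^2r^{2n}\bigl(Q_t(f)+o(1)\bigr).\label{diag}
\end{gather}
Moreover $\tr Q_t=a_2\int_{\C^n}\chi^2+t\,a_3\int_{\C^n}\chi^3$.
\end{lemma}

\begin{proof}
Since $\LL_0f=0$, we can write $\LL_{t\varphi}\tilde f$ as a finite sum
\[
\LL_{t\varphi}\tilde f=t\sum_{\nu\in\mathbb Z^2,\;k\ge0}\eps^k\,c_{\nu,k}(z,t)\,e^{i(\nu_1y_1+\nu_2y_2)/\eps}.
\]
The $c_{\nu,k}$ are smooth, supported in $|z|<r$, polynomial in $t$ and independent of $\eps$. The terms with $k=0$ are obtained by replacing $\ddb\varphi$ by $\chi_rh$ and the undifferentiated $\varphi$ by $0$. Freezing $\om$, $f$ and $\ddb f$ at $x_0$ changes the $c_{\nu,0}$ by $O(r)$.

We compute the frozen expressions. Put $h_t=t\chi_rh$ and $b=b(f)$. At $x_0$ the upper left $2\times2$ block $A$ of $\ddb f$ is diagonal, with trace $2b$. Since $\Box f=f$, the complementary block has trace $-f-2b$. The diagonal entries of $h_t$ are equal, so the frozen leading part of $\LL_{t\varphi}f$ is
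\begin{equation}\label{frozen}
-\tr\bigl(A\operatorname{adj}(1+h_t)\bigr)+2b\det(1+h_t)=b\,(\tr h_t+2\det h_t).
\end{equation}
That of $\LL_{t\varphi}(t\varphi)$ is
\[
-\tr\bigl(h_t\operatorname{adj}(1+h_t)\bigr)=-(\tr h_t+2\det h_t).
\]
The two cancel in $\LL_{t\varphi}\tilde f$. Hence $c_{\nu,0}=O(r)$ for all $\nu$.

Next fix $r$ and a smooth function $v$. Every term of $q_{t\varphi}(f,v)-q_0(f,v)$ contains a factor $\ddb\varphi$. Integrating this factor by parts gives the integral of $\varphi$ times a bounded function. The quantity $q_{t\varphi}(\varphi,v)=\int\varphi\,\LL_{t\varphi}v$ has the same form. So $q_{t\varphi}(\tilde f,v)=O(\eps^2)$. The terms with $\nu\ne0$ contribute $O(\eps^\infty)$ to this integral, and $v$ is arbitrary. Therefore $c_{0,0}=c_{0,1}=0$.

For $\nu\neq0$ and a fixed compactly supported $c$, two integrations by parts give
\[
\bigl\|c\,e^{i(\nu_1y_1+\nu_2y_2)/\eps}\bigr\|_{H^{-1}}\le C\eps\|c\|_{L^2}+O(\eps^2).
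\]
As $\|c_{\nu,0}\|_{L^2}=O(r^{n+1})$, this proves \eqref{cross}.

For \eqref{diag} write
\[
q_{t\varphi}(\tilde f)=q_{t\varphi}(f)+tb\int\varphi\,\LL_{t\varphi}f+tb\int\varphi\,\LL_{t\varphi}\tilde f
\]
and expand the first term by \eqref{expand}. The term $k=1$ is the one displayed in \eqref{diag}. The terms with $k\ge4$ and the last integral belong to the error. In the other terms we freeze the coefficients and replace trigonometric polynomials by their means. This gives \eqref{diag} with
\begin{align*}
Q'(f)&=\Bigl(-\frac{[\psi h]\wedge\Theta_2(f)}{2\,\om^{[n]}}(x_0)+b^2[\psi\tr h]\Bigr)\int\chi^2,\\
Q''(f)&=\Bigl(-\frac{[\psi\,h\wedge h]\wedge\Theta_3(f)}{6\,\om^{[n]}}(x_0)+2b^2[\psi\det h]\Bigr)\int\chi^3 .
\end{align*}
Now sum over $f=f_j$. By \eqref{hessF}, $\sum b(f_j)^2=\frac14|\beta+\ga|^2$. By \eqref{sumTheta}, \eqref{minors} and Lemma \ref{lemma-p}(b), the two parentheses sum respectively to
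\[
\bigl(\tfrac14|\beta+\ga|^2-\tfrac12(p_\beta+p_\ga)\bigr)[\psi\tr h],\qquad
\bigl(\tfrac12|\beta+\ga|^2-\tfrac23\sigma\bigr)[\psi\det h].
\]
By \eqref{means} these numbers are $a_2$ and $a_3$.
\end{proof}

\subsection{Raising the whole eigenspace}
\begin{prop}\label{raise}
Every $C^0$-neighbourhood of $g_{KE}$ in $\KK$ contains metrics with $\la_1>2$. If $M$ is not an adjoint variety, there is $\phi\in C^\infty(M)$ such that $\la_1(g_{t\phi})>2$ for all small $t\ne0$.
\end{prop}

\begin{proof}
Put $t_0=0$ if $a_2>0$, and let $t_0>0$ be arbitrarily small if $a_2=0$. By Lemmata \ref{sign} and \ref{local}, $\tr Q_{t_0}>0$. Since $\Lambda_1\cong\liek$ is irreducible, the $K$-average of $Q_{t_0}$ is positive definite. Approximating the average by a finite sum, we find $k_1,\dots,k_N\in K$ and $c>0$ such that
\[
\sum_iQ_t(f\circ k_i)\ge2c|f|^2
\]
for all $f\in\Lambda_1$ and all $t$ near $t_0$. After a small perturbation the points $k_ix_0$ are distinct. Set
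\[
\phi'=\sum_i\varphi\circ k_i^{-1},\qquad \hat f=f+t\sum_i b(f\circ k_i)\,\varphi\circ k_i^{-1}.
\]
For small $r$ the summands have disjoint supports, so their contributions in Lemma \ref{local} add up.

Let $\phi''$ be the $L^2$-projection of $\phi'$ onto the finite dimensional span of the functions $\Theta_1(f)/\om^{[n]}$, $f\in\Lambda_1$, and put $\phi=\phi'-\phi''$. Since $[\psi]=0$, for fixed $r$ we have $\phi''=O(\eps^\infty)$ in every $C^k$ norm. Both $\LL_{t\phi}\hat f$ and $q_{t\phi}(\hat f)$ are polynomials in $t$ without constant term. Their coefficients differ by $O(\eps^\infty)$ from those obtained with $\phi'$. The coefficient of $t$ in $q_{t\phi}(\hat f)$ is $-\int\phi\,\Theta_1(f)=0$. Setting $x=|t|\eps r^n|f|$, we obtain for $t$ near $t_0$
\[
q_{t\phi}(\hat f)\ge(2c-o(1))\,x^2,\qquad |q_{t\phi}(\hat f,v)|\le o(1)\,x\,\|v\|_{H^1}.
\]

Let $W\subset H^1$ be the $L^2$-orthogonal complement of $\R\oplus\Lambda_1$. The form $q_0$ is coercive on $W$. When first $r$ and then $\eps$ are small, $|\ddb\phi|$ is bounded by a constant independent of $t_0,N,r,\eps$. So for small $t$ we have $\om_{t\phi}>0$ and $q_{t\phi}(v)\ge c'\|v\|^2_{H^1}$ on $W$, where $c'>0$ depends only on $M$. Choosing $r$ and then $\eps$ small enough, we get
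\[
q_{t\phi}(\hat f+v)\ge c\,x^2+\tfrac12c'\|v\|_{H^1}^2\qquad(f\in\Lambda_1,\ v\in W)
\]
for all $t$ near $t_0$. If $t\ne0$, this shows that the functions $\hat f+v$ form a hyperplane on which $q_{t\phi}$ is positive definite. Hence $\la_1(g_{t\phi})>2$.

The $C^0$-distance from $g_{t\phi}$ to $g_{KE}$ is $O(|t|)$, which gives the first statement. If $M$ is not an adjoint variety, then $t_0=0$ by Lemma \ref{sign}, which gives the second.
\end{proof}

\section{Upper bounds}\label{sec-upper}

Let $M=G/P$ be a flag manifold with $G$ semisimple. K\"ahler-Einstein metrics are unique up to automorphisms \cite{BM}, so we may take $g_{KE}$ to be $K$-invariant. In the anticanonical embedding $M\subset\PP(V)$ we have $\om=\ddb\log|v|^2$ for a $K$-invariant norm. Thus for $a\in G$
\[
a^*\om=\om+\ddb\rho_a,\qquad\rho_a([v])=\log\frac{|av|^2}{|v|^2}.
\]
The derivatives of $\rho_a$ at $a=e$ in the directions of $i\liek$ are, up to a constant factor, the components of the moment map.

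\subsection{Symmetric spaces}
\begin{proof}[Proof of Theorem \ref{teoC}]
Take $G=\Aut_0(M)\subset\mathrm{SL}(V)$. By \cite[\S4]{BG} there is a basis $f_j$ of $\Lambda_1$ with
\[
\sum f_j^2=n,\qquad\sum i\partial f_j\wedge\bar\partial f_j=\om .
\]
Write $\om_g=\om+\ddb\phi_0$ and consider
\[
\mathcal J(a)=\int e^{(\rho_a-\phi_0)/n}\vol_g=\int\Bigl(\frac{|av|}{|v|}\Bigr)^{2/n}e^{-\phi_0/n}\vol_g .
\]
The last expression is continuous on $\operatorname{End}V$ and homogeneous of degree $2/n$. It is positive for $a\neq0$, because $M$ spans $\PP(V)$. Since $G$ is closed in $\operatorname{End}V$, the function $\mathcal J$ attains its minimum on $G$ at some point $a$.

Put $\phi=\phi_0-\rho_a$, $u=e^{-\phi/n}$ and $u_j=u\cdot(f_j\circ a)$. Differentiating $\mathcal J(\exp(tX)a)$ for $X\in i\liek$ gives $\int u_j\vol_g=0$. We have $\sum u_j^2=nu^2$. Since $\sum f_j\,df_j=0$,
\[
\sum|\nabla u_j|_g^2=n|\nabla u|_g^2+2u^2\tr_{\om_g}a^*\om=n|\nabla u|_g^2+u^2(2n-\Delta_g\phi).
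\]
Finally $\int u^2\Delta_g\phi\,\vol_g=2n\int|\nabla u|_g^2\vol_g$. The Rayleigh principle yields
\[
\la_1(g)\,n\int u^2\vol_g\le2n\int u^2\vol_g-n\int|\nabla u|_g^2\vol_g.\qedhere
\]
\end{proof}

\subsection{Adjoint varieties}
Let $M$ be the adjoint variety of a simple group $G$, and assume that $M$ is not symmetric. Then $G$ is not of type $C_l$, $l\ge1$, since that type gives $\PP^{2l-1}$. We use the notation of \S\ref{sec-flag}. Here $\deg\eta=(\eta,\theta)$, and $R$ consists of $\theta$ and of $m$ pairs $\{\eta,\theta-\eta\}$ of roots of degree $1$. So $\delta=(m+1)\theta$. By \eqref{sl2}, $|[E_\eta,E_{\theta-\eta}]|=|[E_{-\eta},E_\theta]|=1$, and Lemma \ref{lemma-p} gives
\begin{equation}\label{p-adj}
p_\eta=\tfrac12\quad(\eta\ne\theta),\qquad p_\theta=-m .
\end{equation}

By \cite{Wo}, $M$ fibres over an irreducible quaternionic symmetric space $Y$, and the fibres are round spheres tangent to $e_\theta$. The Cartan decomposition of $Y$ is $\liek=\lier\oplus\liem$, where
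\[
\lier=\mathfrak{su}(2)_\theta\oplus\lies,\qquad\liel=\R\,iH_\theta\oplus\lies,\qquad\dim\liem=4m .
\]
We identify elements of $\lier$ with their action on $\liem$. The ideal $\mathfrak{su}(2)_\theta$ has an orthogonal basis $J_1=iH_\theta,J_2,J_3$ of elements of squared length $2$, which act as the quaternion units.

Let $v_i$ be an orthonormal basis of $\liem$. Let $X_a$ be an orthonormal basis of $\lies$ adapted to its centre and its simple ideals. For $\phi\in C^\infty(Y)$ the matrix $\phi_{ij}=v_iv_j\phi$ of functions on $K$ is symmetric. For a symmetric endomorphism $B$ of $\liem$ put
\[
T(B)=\int_K\Bigl(\sum B_{ij}\phi_{ij}\Bigr)^2 .
\]

\begin{lemma}\label{bochner}
$\sum_aT(J_1X_a)\ge\frac16\int_K(\Delta_Y\phi)^2$.
\end{lemma}

\begin{proof}
Put $T_{ijkl}=\int\phi_{ij}\phi_{kl}=\int\phi\,v_iv_jv_kv_l\phi$. Let $S_{ijkl}$ be its total symmetrization, and set $S(B)=\sum S_{ijkl}B_{ij}B_{kl}$. Since $\liem$ is irreducible, $\int(v_i\phi)(v_j\phi)=\kappa\delta_{ij}$ with $\kappa\ge0$. Commuting $v_j$ and $v_k$ gives
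\[
T_{ijkl}-T_{ikjl}=-\kappa\langle[v_j,v_k],[v_l,v_i]\rangle .
\]
Hence $T(B)=S(B)-\frac23\kappa\sum_Z\tr(BZBZ)$, where $Z$ runs over an orthonormal basis of $\lier$.

Evaluating on $H_\theta$ shows that the Killing form is $(2m+4)(\ ,\ )$. As $Y$ is a symmetric space, it follows that $-\sum Z^2=m+2$ on $\liem$. If $-\sum[Z,[Z,B]]=c_BB$, expanding this identity gives
\begin{equation}\label{TS}
T(B)=S(B)+\tfrac\kappa3(2m+4-c_B)\tr B^2 .
\end{equation}
Put $x_a=-\tr_\liem X_a^2$. Comparing the Killing forms of $\liek$ and $\lier$, the Casimir operator of $\lier$ acts on $X_a$ by $2m+4-x_a$ and on $J_\nu$ by $4$. So $B=J_\nu X_a$ has $c_B=2m+8-x_a$ and $\tr B^2=x_a$.

By the Jacobi identity, the cyclic sum of $\langle[v,J_1v],[J_2v,J_3v]\rangle$ vanishes for $v\in\liem$. Expanded in the basis $J_\nu/\sqrt2$, $X_a$, this reads
\[
\sum_{\nu,a}\langle J_\nu X_av,v\rangle^2=\tfrac32|v|^4 .
\]
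Since $S$ is totally symmetric, $\sum_{\nu,a}S(J_\nu X_a)=\frac32S(\mathrm{Id})$. Also
\[
S(\mathrm{Id})=\tfrac13\int\Bigl((\Delta_Y\phi)^2+2\sum\phi_{ij}^2\Bigr),
\]
and $T(J_\nu X_a)$ is independent of $\nu$ by $\mathrm{SU}(2)_\theta$-invariance. So \eqref{TS} gives
\[
3\sum_aT(J_1X_a)\ge\tfrac12\int(\Delta_Y\phi)^2+\kappa\sum_ax_a(x_a-4).
\]
We have $\sum x_a=4m(m+\frac12)$. By the Cauchy-Schwarz inequality the last sum is nonnegative as soon as $\dim\lies\le m(m+\frac12)$. This holds in all our cases. Indeed $\dim\lies=m^2$ for $\mathfrak{sl}_{m+2}$, and $\dim\lies=3+m(m-1)/2$ for $\mathfrak{so}_{m+4}$ with $m\ge3$. For $G_2,F_4,E_6,E_7,E_8$ the pair $(m,\dim\lies)$ is $(2,3)$, $(7,21)$, $(10,35)$, $(16,66)$, $(28,133)$.
\end{proof}

Set $c_0=1/(2m+2)$ and define $D:C^\infty(M)\to C^\infty(M,i\liek)$ by
\[
D\phi:=\frac d{dt}\Big|_{t=0}\LL_{t\phi}\bigl((1-tc_0\phi)F\bigr)=\sum_{\beta,\eta}F_{\beta\bar\eta}\phi_{\eta\bar\beta}-c_0(\Box-1)(\phi F).
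\]
This is a $K$-equivariant operator of order two. On both spaces let $\Cas$ be the identity plus the nonnegative Casimir operator of the $K$-action. It is self-adjoint, invertible and elliptic of order two, and it commutes with $D$. Norms without a subscript are $L^2$ norms.

\begin{lemma}\label{coerc}
If $\int\phi=0$, then $\|\phi\|\le C(\|\phi_\theta\|+\|\Cas^{-1}D\phi\|)$.
\end{lemma}

\begin{proof}
First let $\phi$ be pulled back from $Y$. We claim that for $X\in\lies$ and $k\in K$
\[
\bigl|\langle D\phi(k),\Ad(k)iX\rangle\bigr|=c_0\Bigl|\sum(J_1X)_{ij}\phi_{ij}(k)\Bigr| .
\]
By equivariance we may assume that $k=e$ and that $X$ lies in the Cartan subalgebra. At $x_0$ the vector $(\Box-1)(\phi F)$ is a combination of $F$ and its first derivatives, so it is orthogonal to $iX$. Since $F_{\beta\bar\eta}$ has weight $\eta-\beta$ and $\theta(X)=0$, the left side is $|\sum_{\deg\eta=1}\eta(iX)\phi_{\eta\bar\eta}|$ by \eqref{hessF}. By \eqref{hess}, $\phi_{\eta\bar\eta}$ is $c_0$ times the trace of $(\phi_{ij})$ on the real root plane of $\eta$. On that plane $J_1X$ is the scalar $\eta(iX)$. This proves the claim.

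Lemma \ref{bochner} now gives $\|D\phi\|\ge c\|(\Cas-1)\phi\|$. Applying this to $\Cas^{-1}\phi$ and using $\int\phi=0$, we get $\|\phi\|\le C\|\Cas^{-1}D\phi\|$.

In general let $\bar\phi$ be the fibrewise mean of $\phi$. The Poincar\'e inequality on the fibres gives $\|\phi-\bar\phi\|\le C\|\phi_\theta\|$. Since $\Cas^{-1}D$ is bounded on $L^2$, the estimate for $\bar\phi$ implies the lemma.
\end{proof}

\begin{prop}\label{locmax}
On a $C^\infty$-neighbourhood of $g_{KE}$ in $\KK$ we have $\la_1<2$ outside the $G$-orbit of $g_{KE}$.
\end{prop}

\begin{proof}
Let $\phi$ be small. Pulling back by $a=\exp X$, $X\in i\liek$, replaces $\phi$ by $\rho_a+\phi\circ a$. The derivative in $X$ of $\int(\rho_a+\phi\circ a)F$ at $X=0$, $\phi=0$ is an isomorphism of $i\liek$. By the implicit function theorem, and after adding a constant, we may assume that $\phi$ is small, $\int\phi F=0$ and $\int\phi=0$. We must show that $\la_1(g_\phi)<2$ if $\phi\neq0$.

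For a small fixed $\tau>0$ consider the test map
\[
U=(1-c_0\phi)F+w,\qquad w=-\tau\,\Cas^{-2}D\phi .
\]
Then $q_\phi(U)$ is a continuous polynomial in $\phi\in H^k$, where $k=n+3$. Its constant and linear parts vanish, by $\LL_0F=0$, \eqref{expand}, \eqref{sumTheta} and Lemma \ref{lemma-p}(a).

The quadratic part of $q_\phi((1-c_0\phi)F)$ has three contributions. By \eqref{expand}, an integration by parts and Lemma \ref{lemma-p}(b), $q_\phi(F)$ contributes $\int\sum p_\eta|\phi_\eta|^2$. Since $\langle F_{\beta\bar\eta},F\rangle=-g_\eta\delta_{\beta\eta}$, the mixed term contributes
\[
2c_0\int\phi\sum g_\eta\phi_{\eta\bar\eta}=-2c_0\int\sum g_\eta|\phi_\eta|^2,
\]
where we used \eqref{hess} and integrated by parts on $K$. The third contribution is $c_0^2q_0(\phi F)=c_0^2|\delta|^2\int\sum|\phi_\eta|^2$. As $c_0\delta=\theta/2$, the total coefficient of $|\phi_\eta|^2$ is $p_\eta-(\eta,\theta)+\frac12$. By \eqref{p-adj} it vanishes for $\eta\ne\theta$. So the quadratic part of $q_\phi(U)$ is
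\[
-(m+\tfrac32)\|\phi_\theta\|^2-2\tau\|\Cas^{-1}D\phi\|^2+q_0(w).
\]
Here $q_0(w)\le C\tau^2\|\Cas^{-1}D\phi\|^2$. For small $\tau$, Lemma \ref{coerc} shows that the quadratic part is at most $-c\|\phi\|^2$ with $c>0$.

Let $\bar U$ be the mean of $U$ with respect to $\om_\phi^n$. The polynomial $\int U\om_\phi^{[n]}=-\int\LL_\phi U$ has no constant term, and its linear part is $\int w-\int D\phi$. Now
\[
\int D\phi=\int\Box F\,\Box\phi+c_0\int\phi F=(1+c_0)\int\phi F=0 .
\]
Also $\int w=0$, because $\Cas$ is self-adjoint and preserves the constant maps. Hence $|\bar U|\le C\|\phi\|^2_{H^k}$. By interpolation,
\begin{align*}
q_\phi(U-\bar U)=q_\phi(U)+\vol(M)|\bar U|^2&\le-c\|\phi\|^2+C\|\phi\|_{H^k}^3\\
&\le\bigl(-c+C'\|\phi\|_{H^{3k}}\bigr)\|\phi\|^2 .
\end{align*}
This is negative if $\phi\ne0$ is small in $H^{3k}$. So some component of $U-\bar U$ has Rayleigh quotient less than $2$.
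\end{proof}

\section{Application to K\"ahler-Einstein manifolds}\label{sec-KE}

Let now $(M,g_{KE})$ be any K\"ahler-Einstein Fano manifold with $\la_1(g_{KE})=2$. Let $K$ be the identity component of its isometry group, and let $\Phi:M\to\liek^*$ be the moment map with components in $\Lambda_1$. We use the criterion of Apostolov, Jakobson and Kokarev in the following form.

\begin{teo}[{\cite[Def.~2.1 and Thm.~3.2]{AJK}}]\label{ajk}
Either there is an analytic path $g_t$ in $\KK$ through $g_{KE}$ along which the two one-sided derivatives of $\la_1$ at $t=0$ have positive product, or there are nonzero $u_1,\dots,u_\ell\in\Lambda_1$, $\ell\ge1$, with $\sum u_i^2\in\R\oplus\Lambda_1$.
\end{teo}

\begin{lemma}\label{split}
If $M$ is de Rham irreducible and the second alternative holds, then $\liek$ is simple and $M$ is a flag manifold of $K$.
\end{lemma}

\begin{proof}
Averaging over $K$, we obtain a nonzero invariant positive semidefinite quadratic form $Q$ on $\liek^*$ which agrees on $\Phi(M)$ with an affine function. By Kirwan's theorem \cite{Ki}, $\Phi(M)$ meets a closed Weyl chamber in a convex set. Since $Q$ is affine on this set, any two of its points differ by an element of $\ker Q$.

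The annihilator $\liek'$ of $\ker Q$ is a nonzero ideal. By the above, its moment map $\Phi'$ has a single coadjoint orbit $\OO$ as image. Central elements of $\liek'$ have constant Hamiltonians, so they vanish. Thus $\liek'$ is the Lie algebra of a compact connected semisimple subgroup $K'$.

For every $x\in M$ we have $\dim K'x=\operatorname{rank}d\Phi'_x=\dim\OO$. The stabilizer $L$ of $\Phi'(x)$ in $K'$ is connected, so it coincides with the stabilizer of $x$. Hence $L$ fixes the fibre of $\Phi'$ through $x$ pointwise. In the decomposition
\[
T_xM=T_x(K'x)\oplus\ker d\Phi'_x
\]
the first summand is $\liek'/\liel$, which has no nonzero $L$-fixed vectors. So the second summand is $(T_xM)^L$. It follows that the summands are orthogonal and complex, and that the fibres of $\Phi'$ are totally geodesic.

The orbit $K'x$ is therefore a complex submanifold and a flag manifold. Some element of the centre of $\liel$ acts on $T_x^{1,0}(K'x)$ with nonzero weights all of the same sign. The second fundamental form is an $L$-equivariant linear map from $S^2T_x^{1,0}(K'x)$ to a trivial module, so it vanishes.

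We have found two orthogonal complementary totally geodesic foliations, and such foliations are parallel. By irreducibility $K'x=M$. So $M$ is a flag manifold of $K$, and $K$ is semisimple because it acts effectively. An invariant K\"ahler metric on a flag manifold splits according to the simple ideals of $\liek$. Hence $\liek$ is simple.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teoB}]
Part (a) follows from Theorem \ref{teoC}, since $\la_1(g)=2$ forces $u$ to be constant. The first assertion of (b) is Proposition \ref{locmax}.

Let $M$ be nonsymmetric. If the first alternative of Theorem \ref{ajk} holds, then $\la_1(g_t)>2$ for all small $t$ of one sign. Otherwise Lemma \ref{split} puts us in the setting of \S\ref{sec-osc}, and Proposition \ref{raise} applies. In both cases we get (c) and the second assertion of (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{teoA}]
We have $I(2\pi\chern_1(M))\ge\la_1(g_{KE})\ge2$. The estimate of \cite[\S4]{BG} shows that if $p:M\to S$ is a holomorphic surjection onto a symmetric manifold of dimension $d$, then every $g\in\KK(a)$ satisfies
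\[
\la_1(g)\le\frac{4\pi n}{d}\cdot\frac{\int_Mp^*\chern_1(S)\cup a^{n-1}}{\int_Ma^n}.
\]
For the projection of $M=S\times N$ and $a=2\pi\chern_1(M)$, the quotient of integrals equals $d/(2\pi n)$. So $\la_1(g)\le2$.

Suppose instead that $M$ has no symmetric factor. Being simply connected, $(M,g_{KE})$ is a product of de Rham irreducible K\"ahler-Einstein Fano manifolds $M_i$, none of which is symmetric. Each $M_i$ has a metric $g_i\in\KK(2\pi\chern_1(M_i))$ with $\la_1(g_i)>2$: either its K\"ahler-Einstein metric has this property, or Theorem \ref{teoB} provides one. The product of the $g_i$ lies in $\KK$, and its first eigenvalue is $\min_i\la_1(g_i)>2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ak} D.~N. Akhiezer, \emph{Lie group actions in complex analysis}, Vieweg, 1995.

\bibitem{AJK} V. Apostolov, D. Jakobson and G. Kokarev, \emph{An extremal eigenvalue problem in K\"ahler geometry}, J. Geom. Phys. 91 (2015), 108--116.

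\bibitem{AGL} C. Arezzo, A. Ghigi and A. Loi, \emph{Stable bundles and the first eigenvalue of the Laplacian}, J. Geom. Anal. 17 (2007), 375--386.

\bibitem{BM} S. Bando and T. Mabuchi, \emph{Uniqueness of Einstein K\"ahler metrics modulo connected group actions}, Adv. Stud. Pure Math. 10 (1987), 11--40.

\bibitem{BLP} A. Bensoussan, J.-L. Lions and G. Papanicolaou, \emph{Asymptotic analysis for periodic structures}, North-Holland, 1978.

\bibitem{Be} A.~L. Besse, \emph{Einstein manifolds}, Springer, 1987.

\bibitem{Bi} L. Biliotti, \emph{Satake-Furstenberg compactifications and gradient map}, arXiv:2012.14858.

\bibitem{BG0} L. Biliotti and A. Ghigi, \emph{Homogeneous bundles and the first eigenvalue of symmetric spaces}, Ann. Inst. Fourier 58 (2008), 2315--2331.

\bibitem{BG} L. Biliotti and A. Ghigi, \emph{Satake-Furstenberg compactifications, the moment map and $\la_1$}, Amer. J. Math. 135 (2013), 237--274; arXiv:1003.2725.

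\bibitem{BG2} L. Biliotti and A. Ghigi, \emph{Stability of measures on K\"ahler manifolds}, arXiv:1512.04031.

\bibitem{BLY} J.-P. Bourguignon, P. Li and S.-T. Yau, \emph{Upper bound for the first eigenvalue of algebraic submanifolds}, Comment. Math. Helv. 69 (1994), 199--207.

\bibitem{He} J. Hersch, \emph{Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes}, C. R. Acad. Sci. Paris S\'er. A-B 270 (1970), A1645--A1648.

\bibitem{KNPS} M. Karpukhin, M. Nahon, I. Polterovich and D. Stern, \emph{Stability of isoperimetric inequalities for Laplace eigenvalues on surfaces}, arXiv:2106.15043.

\bibitem{Ki} F. Kirwan, \emph{Convexity properties of the moment mapping, III}, Invent. Math. 77 (1984), 547--552.

\bibitem{Ko} G. Kokarev, \emph{Bounds for Laplace eigenvalues of K\"ahler metrics}, Adv. Math. 365 (2020), 107061.

\bibitem{Na} K. Narita, \emph{Second variation formula for the Laplace eigenvalue functional on closed manifolds}, arXiv:2603.16324.

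\bibitem{PP} F. Panelli and F. Podest\`a, \emph{On the first eigenvalue of invariant K\"ahler metrics}, arXiv:1411.1880.

\bibitem{Sv} V. \v{S}ver\'ak, \emph{Rank-one convexity does not imply quasiconvexity}, Proc. Roy. Soc. Edinburgh Sect. A 120 (1992), 185--189.

\bibitem{Wo} J.~A. Wolf, \emph{Complex homogeneous contact manifolds and quaternionic symmetric spaces}, J. Math. Mech. 14 (1965), 1033--1047.

\bibitem{Yu} Y. Yuan, \emph{Upper bounds of the Laplace spectrum on compact K\"ahler manifolds}, arXiv:2609.15593.

\end{thebibliography}

\end{document}
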